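\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\newcommand{\one}{\mathbf{1}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[Riesz spectra and the harmonic series]{Riesz spectra, accumulating intervals,\\ and the harmonic series}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{42C15}
\keywords{Riesz spectra, exponential bases, unions of intervals, translation method}

\begin{document}

\begin{abstract}
We give a short elementary proof of Lee's theorem that $L^2(S)$ has no Riesz basis of exponentials when $S=\bigcup_{n=0}^\infty[t_{2n+1},t_{2n})$ and $t_n$ decreases strictly to $0$. We expand one function on finitely many translates of $S$ and add the expansions with weights $1,\frac12,\dots,\frac1N$. If a Riesz basis existed, one application of the Cauchy--Schwarz inequality would then bound the partial sums of the harmonic series. The proof also gives Lee's characterization for bounded unions of intervals whose endpoints accumulate at one point.
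\end{abstract}

\maketitle

\section{Introduction and main result}\label{sec:intro}

Let $S\subset\R$ have finite positive measure. A countable set $\Lambda\subset\R$ is a \emph{Riesz spectrum} for $S$ if the functions $e^{2\pi i\lambda x}$, $\lambda\in\Lambda$, form a Riesz basis of $L^2(S)$. Throughout, $\one_S$ is the characteristic function of $S$, and $S-t=\{x: x+t\in S\}$.

Riesz spectra exist for unions of two bounded intervals, by work of Seip \cite{Seip}, and for all finite unions of bounded intervals, by a theorem of Kozma and Nitzan \cite{KN}. The first bounded set without one was found by Kozma, Nitzan, and Olevskii \cite{KNO}. It is a specially constructed union of intervals that accumulate at one point. Ortega-Cerd\`a \cite{OC} and Wan \cite{Wan} then showed, by different methods, that triangles and balls of dimension at least two have no Riesz spectrum. Adapting the method of \cite{OC}, Lee \cite{Lee} proved that no special choice of the intervals is needed in the example of \cite{KNO}.

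The purpose of this paper is to give a simpler proof of Lee's result, which reads as follows.

\begin{theorem}[Theorem~1 in \cite{Lee}]\label{thm:main}
If $(t_n)_{n\ge0}$ is a strictly decreasing sequence with limit $0$, then there is no Riesz spectrum for the set
\begin{equation}\label{eq:S}
S=\bigcup_{n=0}^\infty[t_{2n+1},t_{2n}).
\end{equation}
\end{theorem}

We also recover the extension in \cite{Lee} to endpoints that accumulate from both sides (Corollary~\ref{cor:general}). In addition, the argument gives an explicit estimate for finite truncations of the dyadic set $t_n=2^{-n}$ (Remark~\ref{rem:dyadic}), and it applies to balls (Remark~\ref{rem:ball}).

The proof in \cite{Lee} rounds the frequencies to a lattice, constructs an invariant measure on the orbit closure of the spectrum, and uses the spectral theorem for the shift to produce two nested projections close to a third. None of these steps occurs here. We take a function $\varphi$ supported in a very short interval and expand it on translates $S-a_1,\dots,S-a_{2N}$ that contain this interval. The expansions extend to functions $f_1,\dots,f_{2N}$ on a common larger interval. We then measure
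\[
g_k=f_{k+1}+\tfrac12f_{k+2}+\dots+\tfrac1Nf_{k+N}
\]
on a translate $S-b_k$ that misses the support of $\varphi$. The Riesz bounds force its squared norm there to be at least of order $\log^2N$. However, $f_j$ vanishes on the overlap of $S-a_j$ and $S-b_k$, and this makes the same quantity at most of order $\log N$ on average over $k$.

The setting of this argument is borrowed. The comparison of an expansion on different translates is the translation technique of \cite{KNO}. The closest method is that of Wan \cite[Theorem~2.1]{Wan}, from whom we take the idea of expanding the same function on one family of translates and testing on a second family that misses its support. Wan also exploits the fact that a point enters and leaves his translates only a bounded number of times, and Lemma~\ref{lem:overlap} below is a statement of that kind. He concludes by approximating all the expansions by finite nets, which he builds along an iteration that inverts the Gram operators. Our contributions are the choice of translates for the sets \eqref{eq:S} and the sums $g_k$, which remove the need for nets and iteration. The weights $1/m$ were suggested by Hilbert's inequality and its classical use in the study of triangular truncation \cite{KP}, but no result of that theory is needed.

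In Section~\ref{sec:preliminaries}, we recall how expansions extend beyond their domain. Theorem~\ref{thm:main} and Corollary~\ref{cor:general} are proved in Section~\ref{sec:proof}. Section~\ref{sec:conclusion} discusses the scope of the argument and is not used in the proofs.

\section{Preliminaries}\label{sec:preliminaries}

By definition, $\Lambda$ is a Riesz spectrum for $S$ with \emph{bounds} $0<A\le B<\infty$ if the finite sums $f(x)=\sum_{\lambda\in\Lambda}c_\lambda e^{2\pi i\lambda x}$ are dense in $L^2(S)$ and satisfy
\begin{equation}\label{eq:Riesz}
A\sum_{\lambda}|c_\lambda|^2\le\int_S|f|^2\le B\sum_{\lambda}|c_\lambda|^2 .
\end{equation}
We use this only through the next lemma, which is implicit in \cite{KNO} and \cite[Section~2]{Wan}.

\begin{lemma}\label{lem:extension}
Let $S$ have a Riesz spectrum with bounds $A$ and $B$. Let $J$ be an interval covered by $M$ translates of $S$, and put $K=MB/A$. Then there is a linear subspace $\mathcal H\subset L^2(J)$ such that, whenever $S-t\subset J$,
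\begin{enumerate}
\item[(a)] $\int_J|f|^2\le K\int_{S-t}|f|^2$ for every $f\in\mathcal H$;
\item[(b)] every function in $L^2(S-t)$ is the restriction of a function in $\mathcal H$.
\end{enumerate}
\end{lemma}

\begin{proof}
Translating a finite sum $f$ multiplies its coefficients by numbers of modulus one. Hence \eqref{eq:Riesz} and the density of the finite sums hold on every translate of $S$. In particular,
\[
\int_J|f|^2\le MB\sum_\lambda|c_\lambda|^2\le K\int_{S-t}|f|^2 .
\]
Let $\mathcal H$ be the closure of the finite sums in $L^2(J)$. Then (a) follows by continuity. Given $\varphi\in L^2(S-t)$, take finite sums converging to $\varphi$ in $L^2(S-t)$. By (a), they form a Cauchy sequence in $L^2(J)$, and its limit is the extension required in (b).
\end{proof}

\section{Proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:general}}\label{sec:proof}

Only two properties of the set \eqref{eq:S} will matter:
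\begin{enumerate}
\item[(i)] $S$ is a bounded countable union of intervals of positive length, and the set of their endpoints has no accumulation point other than $0$;
\item[(ii)] every interval $(0,\varepsilon)$ contains an interior point of $S$ and an interior point of $\R\setminus S$.
\end{enumerate}
We begin by choosing the translates.

\begin{lemma}\label{lem:overlap}
Let $S$ satisfy \textup{(i)} and \textup{(ii)}. Then there are numbers $a_1>b_1>a_2>b_2>\dots>0$, with each $a_k$ interior to $S$ and each $b_k$ interior to $\R\setminus S$, such that the sets
\[
D_{k,m}=(S-b_k)\setminus(S-a_{k+m}),\qquad k,m\ge1,
\]
satisfy
\begin{equation}\label{eq:overlap}
\sum_{k}\one_{D_{k,m}}(x)\le m\qquad\text{for all } x\in\R \text{ and } m\ge1 .
\end{equation}
\end{lemma}

\begin{proof}
We choose the points one after another by (ii), taking $a_{k+1}$ so small that
\begin{equation}\label{eq:choice}
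x+b_k\in S\quad\Longrightarrow\quad[x,x+a_{k+1}]\text{ contains at most one endpoint.}
\end{equation}
To see that this is possible, let $\delta=\dist(b_k,S)>0$, so that $x+b_k\in S$ implies $|x|\ge\delta$. By (i), only finitely many endpoints lie outside $(-\delta/2,\delta/2)$. It suffices to take $a_{k+1}$ smaller than $\delta/2$ and smaller than the distance between any two of them.

Suppose that $x\in D_{k,m}\cap D_{\ell,m}$ with $\ell\ge k+m$. The three points
\[
x+a_{\ell+m}<x+b_\ell<x+a_{k+m}
\]
lie in $[x,x+a_{k+1}]$, and only the middle one belongs to $S$. An interval from (i) that contains the middle point therefore has both endpoints in $[x,x+a_{k+1}]$. Since $x+b_k\in S$, this contradicts \eqref{eq:choice}. Thus any two indices $k$ with $x\in D_{k,m}$ differ by less than $m$, which gives \eqref{eq:overlap}.
\end{proof}

\begin{proposition}\label{prop:main}
A set $S$ satisfying \textup{(i)} and \textup{(ii)} has no Riesz spectrum.
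\end{proposition}

\begin{proof}
Suppose that it has one. Take $a_k$, $b_k$ from Lemma~\ref{lem:overlap}, and let $J$ be a bounded interval containing $S-t$ for all $0\le t\le a_1$. Since $S$ contains an interval, finitely many translates of $S$ cover $J$. Let $\mathcal H$ and $K$ be given by Lemma~\ref{lem:extension}.

Fix $N\ge1$ and put $h_N=\sum_{m=1}^N1/m$. A sufficiently short interval $I$ around $0$ is contained in $S-a_j$ and disjoint from $S-b_j$ for all $j\le2N$. Let $\varphi=|I|^{-1/2}\one_I$. By Lemma~\ref{lem:extension}, there are $f_1,\dots,f_{2N}\in\mathcal H$ with
\begin{equation}\label{eq:fj}
f_j=\varphi\ \text{ a.e.\ on } S-a_j,\qquad\int_J|f_j|^2\le K .
\end{equation}
Define
\[
g_k=\sum_{m=1}^N\frac{f_{k+m}}{m}\in\mathcal H,\qquad k=1,\dots,N.
\]
On $I$ we have $g_k=h_N\varphi$, so Lemma~\ref{lem:extension}(a) gives
\begin{equation}\label{eq:lower}
h_N^2\le\int_J|g_k|^2\le K\int_{S-b_k}|g_k|^2 .
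\end{equation}
On $S-b_k$ we have $\varphi=0$, so \eqref{eq:fj} shows that $\one_{S-b_k}f_{k+m}=\one_{D_{k,m}}f_{k+m}$. By the Cauchy--Schwarz inequality, almost everywhere on $J$,
\begin{equation}\label{eq:upper}
\one_{S-b_k}|g_k|^2=\Big|\sum_{m=1}^N\frac{\one_{D_{k,m}}}{m}\,f_{k+m}\Big|^2
\le\Big(\sum_{m=1}^N\frac{\one_{D_{k,m}}}{m^2}\Big)\sum_{j=1}^{2N}|f_j|^2 .
\end{equation}
By \eqref{eq:overlap}, the sum over $k$ of the factor in parentheses is at most $\sum_{m=1}^Nm/m^2=h_N$. Summing \eqref{eq:lower} over $k$ and using \eqref{eq:upper} and \eqref{eq:fj}, we obtain
\[
Nh_N^2\le Kh_N\sum_{j=1}^{2N}\int_J|f_j|^2\le2NK^2h_N ,
\]
that is,
\begin{equation}\label{eq:final}
1+\frac12+\dots+\frac1N\le2K^2 .
\end{equation}
Since $K$ does not depend on $N$, this is false for large $N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The set \eqref{eq:S} satisfies (i) because $t_n\to0$. It satisfies (ii) because, for large $n$, the interval $(0,\varepsilon)$ contains both $(t_{2n+1},t_{2n})\subset S$ and $(t_{2n+2},t_{2n+1})\subset\R\setminus S$. Hence Proposition~\ref{prop:main} applies.
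\end{proof}

Proposition~\ref{prop:main} allows endpoints on both sides of $0$, so it also yields Lee's characterization. As in \cite{Lee}, the existence half is the theorem of \cite{KN} that every finite union of bounded intervals of positive length has a Riesz spectrum.

\begin{corollary}[Corollary~10 in \cite{Lee}]\label{cor:general}
Let $I_1,I_2,\dots$ be pairwise disjoint intervals of positive length whose union $S$ is bounded and whose endpoints have exactly one accumulation point. A Riesz spectrum for $S$ exists precisely when $S$ differs from a finite union of intervals by a null set. In particular, none exists if the closures of the $I_k$ are pairwise disjoint.
\end{corollary}

\begin{proof}
Sufficiency follows from \cite{KN}. For necessity, translate the accumulation point to $0$, so that $S$ and $-S$ satisfy (i). An open interval free of endpoints either lies in one $I_k$ or misses $S$. Hence every nonzero boundary point of $S$ is an endpoint, and almost every point is interior to $S$ or to $\R\setminus S$. If $S$ has a Riesz spectrum, then so does $-S$, and (ii) fails for both sets by Proposition~\ref{prop:main}. Thus, for some $\varepsilon>0$, the function $\one_S$ is constant almost everywhere on each of $(-\varepsilon,0)$ and $(0,\varepsilon)$. Only finitely many boundary points lie outside $(-\varepsilon,\varepsilon)$, so $S$ agrees almost everywhere with a finite union of intervals.

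If the closures of the $I_k$ are pairwise disjoint, then each nonzero endpoint has an interval of $S$ on one side and an interval of $\R\setminus S$ on the other. So $\one_S$ has infinitely many jumps, and no change on a null set removes them.
\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

The uniqueness of the accumulation point enters the proof of Proposition~\ref{prop:main} only through \eqref{eq:choice}. It cannot be dropped, since \cite[Remark~8]{Lee} exhibits a set with two accumulation points and an orthogonal basis of exponentials. Lee derives Theorem~\ref{thm:main} from a criterion in terms of one-sided limits \cite[Corollary~9]{Lee}, which also covers some sets that violate (i). We neither use nor reprove that criterion.

For a given $N$, the derivation of \eqref{eq:final} needs only interior points $a_1,\dots,a_{2N}$ of $S$ and interior points $b_1,\dots,b_{2N}$ of its complement such that the corresponding translates lie in $J$ and \eqref{eq:overlap} holds with $k,m\le N$. We end with two consequences of this observation.

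\begin{remark}\label{rem:dyadic}
Let $S_n=\bigcup_{i=0}^n[4^{-i}/2,4^{-i})$ with $n\ge4$. This set has Riesz spectra by \cite{KN}, but the bounds of each of them satisfy
\[
(B/A)^2\ge\tfrac1{32}\log(n/4).
\]
Indeed, let $N=\lfloor n/4\rfloor$, and put $a_k=\frac34\,16^{-k}$ and $b_k=\frac38\,16^{-k}$. For $k\le2N$, the point $a_k$ is interior to $S_n$, and $\dist(b_k,S_n)\ge\frac18\,16^{-k}>a_{k+1}$. If $x+b_k\in S_n$, then $|x|>a_{k+1}$, so $[x,x+a_{k+1}]$ lies in $(-\infty,0)$ or in $[x,2x)$. It therefore contains at most one power of $2$. This gives \eqref{eq:choice}, and hence \eqref{eq:overlap}. Four translates of $S_n$ cover $J=[-1,1)$, so \eqref{eq:final} holds with $K=4B/A$. Finally, $h_N\ge\log(N+1)\ge\log(n/4)$.
\end{remark}

\begin{remark}\label{rem:ball}
The same computation reproves the theorem of \cite{OC,Wan} that the open unit ball $S\subset\R^d$, $d\ge2$, has no Riesz spectrum. Lemma~\ref{lem:extension} holds with the same proof when $J$ is the ball of radius $3$ about $0$. Fix distinct unit vectors $u_1,\dots,u_{2N}$ in order along a great circle. Following \cite{KNO,Wan}, put $a_j=(1-\varepsilon)u_j$ and $b_j=(1+\varepsilon)u_j$ with $0<\varepsilon<1$. For fixed $x$ and $m\le N$, we count the indices $k\le N$ with $x\in D_{k,m}$.

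If $x+a_k\in S$, then some $j$ with $k\le j<k+m$ satisfies $x+a_j\in S$ and $x+a_{j+1}\notin S$. A ball meets a circle in a connected set, so at most one $j<2N$ has this property. This accounts for at most $m$ indices $k$.

If $x+a_k\notin S$, then $|x+b_k|<1\le|x+a_k|$. This gives $\big||x+u_k|-1\big|\le\varepsilon$ and $x\cdot u_k<-1$, so $|x|>1$. For small $\varepsilon$, no $x$ satisfies these conditions for three indices $k$. Otherwise, letting $\varepsilon\to0$ along a subsequence, we would find $x\ne0$ with $|x+u|=1$ for three points $u$ of the great circle, and hence for all of them. But $|x+u|=|x-u|=1$ forces $x=0$.

Thus \eqref{eq:overlap} holds with $m+2\le3m$ in place of $m$. A Riesz spectrum would therefore give $h_N\le6K^2$ for every $N$, which is impossible.
\end{remark}

\begin{thebibliography}{9}

\bibitem{KN}
G.~Kozma and S.~Nitzan, \emph{Combining Riesz bases}, Invent. Math. \textbf{199} (2015), 267--285.

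\bibitem{KNO}
G.~Kozma, S.~Nitzan, and A.~Olevskii, \emph{A set with no Riesz basis of exponentials}, Rev. Mat. Iberoam. \textbf{39} (2023), 2007--2016.

\bibitem{KP}
S.~Kwapie\'n and A.~Pe{\l}czy\'nski, \emph{The main triangle projection in matrix spaces and its applications}, Studia Math. \textbf{34} (1970), 43--68.

\bibitem{Lee}
D.~G. Lee, \emph{Countable unions of intervals without Riesz spectra}, preprint (2026), arXiv:2610.40400.

\bibitem{OC}
J.~Ortega-Cerd\`a, \emph{There are no Riesz bases of exponentials in balls and triangles}, preprint (2026), arXiv:2609.18426.

\bibitem{Seip}
K.~Seip, \emph{A simple construction of exponential bases in $L^2$ of the union of several intervals}, Proc. Edinburgh Math. Soc. \textbf{38} (1995), 171--177.

\bibitem{Wan}
Z.~Wan, \emph{Sets with no Riesz bases of exponentials}, preprint (2026), arXiv:2609.16674.

\end{thebibliography}

\end{document}
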